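\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\arcset}{\{\rightarrow,\leftarrow\}}

\title{A short proof of universality for rainbow oriented cycles in perturbed digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Take an $n$-vertex digraph of linear minimum semi-degree, add a sufficiently large linear number of random edges, and color all edges at random with $n$ colors. Krueger and Staudinger proved that, with high probability, every oriented cycle on at most $n$ vertices then has a rainbow copy. We give a short, self-contained proof of their theorem which needs neither absorbing gadgets nor a robustly matchable template. Instead, we find a family of two-edge paths whose middle vertices can be permuted to produce any set of colors close to a fixed one.
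\end{abstract}

\section{Introduction}\label{sec:intro}

Two classical reasons for an $n$-vertex graph to have a spanning cycle are that its minimum degree is at least $n/2$ (Dirac~\cite{Dirac}), and that it is random with edge probability a large multiple of $\log n/n$ (P\'osa~\cite{Posa}). Bohman, Frieze, and Martin~\cite{BFM} found that a little of each is enough. If a graph of minimum degree $\alpha n$ is \emph{randomly perturbed} by adding each possible edge with probability $C/n$, where $C$ is large in terms of $\alpha$, then it has a spanning cycle \emph{with high probability (w.h.p.)}, meaning with probability $1-o(1)$ as $n\to\infty$.

\subsection{Oriented cycles in perturbed digraphs}

Write $\delta^0(D)$ for the \emph{minimum semi-degree} of a digraph $D$, the least of its in- and out-degrees. Write $D(n,p)$ for the random digraph in which each ordered pair of distinct vertices is an edge independently with probability $p$. The paper~\cite{BFM} also treats consistently oriented spanning cycles in digraphs. This was later strengthened to a \emph{universality} statement, in which all oriented cycles appear at once.

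\begin{thm}[Araujo, Balogh, Krueger, Piga, Treglown~\cite{ABKPT}]\label{thm:ABKPT}
Let $\alpha>0$ and let $C$ be large in terms of $\alpha$. If $D_0$ has $n$ vertices and $\delta^0(D_0)\ge\alpha n$, then w.h.p.\ all oriented cycles of lengths $2,\dots,n$ have copies in $D_0\cup D(n,C/n)$.
\end{thm}

\subsection{Rainbow cycles}

Now give each edge an independent, uniformly random color, and call a subgraph \emph{rainbow} if no color repeats on it. Rainbow spanning cycles in perturbed graphs were found by Anastos and Frieze~\cite{AF} with $O(n)$ colors, and by Aigner-Horev and Hefetz~\cite{AHH} with $(1+o(1))n$ colors. Katsamaktsis, Letzter, and Sgueglia~\cite{KLS} reached exactly $n$ colors, also for consistently oriented spanning cycles in digraphs. Our purpose is to reprove the following theorem, which contains both their result and Theorem~\ref{thm:ABKPT}.

\begin{thm}[Krueger, Staudinger~\cite{KS}]\label{thm:main}
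For each $\alpha>0$ there is a constant $C>0$ with the following property. Let $D_0$ be a digraph on $n$ vertices with $\delta^0(D_0)\ge\alpha n$, and color the edges of $D=D_0\cup D(n,C/n)$ independently and uniformly from $[n]$. Then w.h.p.\ all oriented cycles of all lengths $2,\dots,n$ simultaneously have rainbow copies in $D$.
\end{thm}

The proof in~\cite{KS}, the only earlier one we know of, uses Montgomery's distributive absorption~\cite{Mont}, as do~\cite{ABKPT,KLS}. It finds a color gadget by supersaturation and Suen's inequality, and goes on to build two vertex gadgets, three local absorbers, two global absorbers, and a pair of reservoirs. We replace all of these by two families of two-edge paths, one for colors and one for vertices. Apart from elementary estimates such as the Chernoff bound, everything we use is proved below. The constant $C$ is polynomial in $1/\alpha$.

The new ingredient is the color absorber of Section~\ref{sec:color}; the other ingredients adapt known ideas. The absorber relies on the spread lemma~\cite{ALWZ,FKNP,Rao}, for which we include the short argument of Park and Pham~\cite{PP} and Bell~\cite{Bell}. Spread measures have been used to find individual rainbow structures with no spare colors in~\cite{BeFM,HY,AHPT}. For the vertices we use a colored form of the switching method of B\"ottcher, Montgomery, Parczyk, and Person~\cite{BMPP}, which was applied to universality in~\cite{BHKMPP}.

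\paragraph{Remark.}
As pointed out in~\cite{KS}, a given color may be absent from $D$ with probability about $e^{-\alpha n}$, which defeats a direct union bound over the roughly $2^n$ orientations. We take a union bound over sets of colors instead. Only the sets within distance $O(\eta n)$ of a fixed set are needed, where $\eta$ is as small as we like, so any exponentially small failure probability is enough.

\paragraph{Organization.}
Section~\ref{sec:sketch} outlines the argument, and Section~\ref{sec:prelim} proves the standard tools. The absorbers for colors and for vertices are found in Sections~\ref{sec:color} and~\ref{sec:vertex}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\subsection{Notation}

Digraphs have no loops or parallel edges, but may have two opposite edges on a pair of vertices. Following~\cite{KS}, $(uv)^\rightarrow$ is the edge from $u$ to $v$ and $(uv)^\leftarrow$ is the edge from $v$ to $u$. For $\tau=(\tau_1,\tau_2)\in\arcset^2$, a \emph{$\tau$-path} $awb$ consists of three distinct vertices and the edges $(aw)^{\tau_1}$ and $(wb)^{\tau_2}$.

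From now on $D_0$ and $D$ are as in Theorem~\ref{thm:main}, with $\alpha<1$ and vertex set $V$, and $R=D(n,C/n)$. We generate the coloring of $D$ by coloring $D_0$ and $R$ independently and letting an edge that lies in both keep its color from $R$. This gives the required distribution. Our parameters are:
\begin{itemize}[itemsep=0pt]
\item $\theta=\alpha^4/1000$, which governs the size of the absorbers;
\item $\gamma=\alpha^3\theta^4/56$, which governs the number of available switches;
\item $\eta\ll\gamma$ with $1/\eta$ an integer, which governs the number of edges to be repaired (any such $\eta\le\theta^6$ works);
\item $\ep=\eta^2$ and $C=3/\ep^3$, which govern the pseudorandomness of $R$.
\end{itemize}
We take $n$ large and omit rounding where it does not matter.

\section{Proof sketch}\label{sec:sketch}

A long oriented cycle contains many well-separated $\tau$-paths for some $\tau$. Replacing the middle vertex of a $\tau$-path does not shift the rest of the cycle, so absorbers that work by such replacements need to be prepared for only four values of $\tau$.

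Our color absorber consists of $m=\Theta(n)$ disjoint $\tau$-paths in $D_0$ whose middle vertices can be permuted in very many ways. By the spread lemma, a given set of $2m$ colors is produced by one of these permutations, except with exponentially small probability. Hence w.h.p.\ \emph{every} set of $2m$ colors close to $[2m]$ is produced. While building the rest of the cycle, we may therefore treat $[2m]$ as a supply of spare colors, provided we use few of them.

We then lay out the vertices along the cycle so that $R$ supplies all but $O(\eta n)$ of the remaining edges, in distinct colors outside $[2m]$. Each missing edge lies in a stretch $uxx'u'$, and we repair it by trading $x$ and $x'$ for the middle vertices of two $\tau$-paths from a second family:
\[
 u\,x\,x'\,u',\quad a\,w\,b,\quad a'\,w'\,b'
 \qquad\longmapsto\qquad
 u\,w\,w'\,u',\quad a\,x\,b,\quad a'\,x'\,b'.
\]
The edge between $w$ and $w'$ comes from $R$, the other six come from $D_0$, and all seven have spare colors. Finally, the color absorber takes $2m$ colors that are still unused. The same argument covers every length from $3$ to $n$.

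\section{Preliminaries}\label{sec:prelim}

\subsection{The spread lemma}

A nonnegative weighting $\mu$ of the subsets of a finite set $X$ is \emph{$q$-spread} if $\mu(\{S:S\supseteq T\})\le q^{|T|}$ for all $T\subseteq X$. We regard a partial function from $I$ to $\Omega$ as a subset of $I\times\Omega$. The next lemma is the spread lemma, with the error probability of Rao~\cite{Rao}, transferred to random functions. The first two steps of its proof follow~\cite{PP,Bell}. The third is a coupling in the style of McDiarmid~\cite{McD} and Ferber and Krivelevich~\cite{FK}.

\begin{lemma}[Spread Lemma]\label{lem:spread}
Let $I$ and $\Omega$ be finite sets, and let $\cF$ be a family of partial functions from $I$ to $\Omega$, each of size $\ell\ge1$, which carries a $q$-spread probability distribution. Then a uniformly random function $\xi\colon I\to\Omega$ extends some member of $\cF$ with probability at least $1-\ell(3/4)^r$, where $r=\lfloor 1/(64q|\Omega|)\rfloor$.
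\end{lemma}

\begin{proof}
We may assume $r\ge1$. Let $X=I\times\Omega$, and let $W$ contain each element of $X$ independently with probability $p=64q$.

\emph{One round.} Let $\mu$ be a $q$-spread weighting supported on sets of size at most $h$. For each $S$ in the support, choose $S'\subseteq S\cup W$ in the support with $|S'\setminus W|$ as small as possible, and put $T(S)=S'\setminus W\subseteq S$. Call $S$ \emph{bad} if $|T(S)|>h/2$.

For each $Z\subseteq X$ that contains a member of the support, fix one such member $S_Z$. If $T=T(S)$ and $Z=W\cup T$, then $S_Z$ is defined, $S_Z\subseteq S\cup W$, and $S_Z\setminus W\subseteq T$. Minimality therefore forces $T\subseteq S_Z$. The pair $(Z,T)$ determines $W=Z\setminus T$, and the sets $S\supseteq T$ have total weight at most $q^{|T|}$. Since $\PP(W=Z\setminus T)\le p^{-|T|}\,\PP(W=Z)$, the expected weight of the bad sets is at most
\[
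 \sum_Z\ \sum_{\substack{T\subseteq S_Z\\ |T|>h/2}}\PP(W=Z\setminus T)\,q^{|T|}
 \le\sum_Z\PP(W=Z)\,2^h\,64^{-h/2}\le4^{-h}.
\]

\emph{Iteration.} Start with the given distribution and $h=\ell$, and run $r$ rounds with independent copies $W_1,\dots,W_r$ of $W$. A round \emph{succeeds} if the bad sets have weight at most $2\cdot4^{-h}$, which has conditional probability at least $1/2$. After a success, delete the weight of the bad sets, move the weight of each other $S$ to $T(S)$, and replace $h$ by $\lfloor h/2\rfloor$. After a failure, change nothing.

The weighting stays $q$-spread, since weight only moves to subsets. The union of any set of positive weight with the $W_i$ exposed so far contains a member of $\cF$. The total weight deleted is at most $\sum_{h\ge1}2\cdot4^{-h}<1$. So if the number $K$ of successes exceeds $\log_2\ell$, then the empty set ends with positive weight, and $W^*=W_1\cup\dots\cup W_r$ contains a member of $\cF$. By Markov's inequality, $\PP(K\le\log_2\ell)\le\ell\,\EE[2^{-K}]\le\ell(3/4)^r$.

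\emph{Coupling.} The set $W^*$ contains each element independently with probability at most $rp\le1/|\Omega|$. For one $i\in I$ at a time, replace its part in $\{i\}\times\Omega$ by the single element $(i,\xi(i))$. Condition on all the other parts. Unless they already contain a member of $\cF$, there is a set $B\subseteq\Omega$ such that a member is present exactly when the $i$th part meets $\{i\}\times B$. This has probability at most $|B|/|\Omega|$ before the replacement, and exactly $|B|/|\Omega|$ after it. Thus no replacement decreases the probability of containing a member of $\cF$.
\end{proof}

\subsection{Pseudorandomness}

The next two lemmas are routine. They are close to the pseudorandomness condition and the Rainbow Path Lemma of~\cite{KS}.

\begin{lemma}\label{lem:pseudo}
W.h.p.\ the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)},itemsep=0pt]
\item\label{R:deg} Every vertex lies in at most $\log n$ edges of $R$.
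\item\label{R:exp} For all disjoint $U,U'\subseteq V$ and all $\cC\subseteq[n]$ with $|U|,|U'|,|\cC|\ge\ep n$, some edge of $R$ from $U$ to $U'$ has its color in $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
By union bounds, \ref{R:deg} fails with probability at most $n(2eC/\log n)^{\log n}=o(1)$, and \ref{R:exp} fails with probability at most $8^n(1-C\ep/n)^{\ep^2n^2}\le8^ne^{-3n}=o(1)$.
\end{proof}

A \emph{piece} is a single vertex or an ordered pair of distinct vertices. It has a first and a last vertex, which coincide in the former case. A \emph{$\star$-link} from one piece to another is an edge $(yz)^\star$ of $R$, where $y$ is the last vertex of the one and $z$ is the first vertex of the other.

\begin{lemma}[Chain Lemma]\label{lem:chain}
Assume \ref{R:exp}. Let $\cP_1,\dots,\cP_t$ be families of $2\ep n$ pieces each, with all $2t\ep n$ pieces vertex-disjoint. Let $\cC$ be a set of at least $t\ep n$ colors, and let $\star\in\arcset^{t-1}$. Then there are pieces $P_i\in\cP_i$ with a $\star_i$-link from $P_i$ to $P_{i+1}$ for each $i<t$, such that these links have distinct colors in $\cC$.
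\end{lemma}

\begin{proof}
Take disjoint sets $\cC_1,\dots,\cC_{t-1}\subseteq\cC$ of size $\ep n$. Call every piece of $\cP_1$ reachable, and call a piece of $\cP_{i+1}$ reachable if it has a $\star_i$-link with color in $\cC_i$ from a reachable piece of $\cP_i$. If $\cP_i$ has at least $\ep n$ reachable pieces, then by \ref{R:exp} the family $\cP_{i+1}$ has fewer than $\ep n$ unreachable pieces, and hence at least $\ep n$ reachable ones. So $\cP_t$ has a reachable piece, and we trace back from it.
\end{proof}

\section{Color absorber}\label{sec:color}

Fix $\tau\in\arcset^2$ throughout this section and the next.

\begin{definition}[Frame]
A \emph{frame} of order $m$ consists of a sequence of pairs $(a_1,b_1),\dots,(a_m,b_m)$ and a set $M$ of $m$ vertices, where all $3m$ vertices are distinct. A \emph{filling} of the frame is a bijection $f\colon[m]\to M$ such that each $a_if(i)b_i$ is a $\tau$-path in $D_0$. The \emph{edges} of the filling are the $2m$ edges of these paths.
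\end{definition}

We first find a frame whose fillings are well spread. The extremal choice below is a variant of the passage to a spread link in the proof of the sunflower bound~\cite{ALWZ}.

\begin{lemma}[Frame Lemma]\label{lem:frame}
There is a frame of order $m$, with $\theta n\le m\le\alpha n/30$, such that for every $t$, a uniformly random filling takes any $t$ prescribed values with probability at most $(\theta n)^{-t}$.
\end{lemma}

\begin{proof}
Let $\phi(m)$ be the largest number of fillings of a frame of order $m$, so that $\phi(0)=1$, and let $m_0=\alpha n/30$. Choosing one vertex at a time gives at least $(\alpha n/2)^{3m_0}$ sequences of $m_0$ disjoint $\tau$-paths in $D_0$. Each is a frame together with a filling, and there are at most $n^{2m_0}(en/m_0)^{m_0}$ frames of order $m_0$. Hence
\[
 \phi(m_0)\ge\left(\frac{\alpha^3m_0}{8e}\right)^{m_0}>(\theta n)^{m_0}.
\]
Choose $m\in\{0,\dots,m_0\}$ to maximize $\phi(m)/(\theta n)^m$; by the above, $m\ge1$. Take a frame of order $m$ with $\phi(m)$ fillings. Prescribing $t$ values leaves a frame of order $m-t$ to be filled, so at most $\phi(m-t)\le(\theta n)^{-t}\phi(m)$ fillings take these values. Finally, $f(1)$ has at most $m$ possible values, each of probability at most $1/(\theta n)$, so $m\ge\theta n$.
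\end{proof}

Fix such a frame, depending only on $D_0$ and $\tau$. We call the colors in $[2m]$ \emph{spare}.

\begin{lemma}[Color Absorber]\label{lem:color}
W.h.p., for every set $\cC$ of $2m$ colors with $|\cC\setminus[2m]|\le100\eta n$, there is a filling whose edges have exactly the colors $\cC$ in $D$.
\end{lemma}

\begin{proof}
Let $I$ be the set of pairs $(i,w)\in[m]\times M$ for which $a_iwb_i$ is a $\tau$-path in $D_0$, and let $\xi(i,w)\in\Omega=[n]^2$ be the ordered pair of colors on this path in $D$. These paths are edge-disjoint, so $\xi$ is a uniformly random function.

Fix $\cC$. Take a uniformly random filling $f$ and an independent, uniformly random ordering $c_1,d_1,\dots,c_m,d_m$ of $\cC$. Let $S$ be the partial function sending $(i,f(i))$ to $(c_i,d_i)$ for each $i\in[m]$. Requiring $S$ to contain $t$ given elements is either impossible, or prescribes $t$ values of $f$ and $2t$ terms of the ordering. Using $N!/(N-j)!\ge(N/e)^j$, we see that this has probability at most
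\[
 (\theta n)^{-t}\,\frac{(2m-2t)!}{(2m)!}\le(\theta n)^{-t}\left(\frac{e}{2m}\right)^{2t}\le\left(\frac{2}{(\theta n)^3}\right)^t.
\]
So the distribution of $S$ is $q$-spread with $q=2/(\theta n)^3$. If $\xi$ extends a possible value of $S$, then some filling has exactly the colors $\cC$. By Lemma~\ref{lem:spread}, this fails with probability at most $n(3/4)^{\lfloor\theta^3n/128\rfloor}$. There are at most $\bigl(e/(100\eta)\bigr)^{200\eta n}$ choices of $\cC$, and $\eta\ll\theta$, so a union bound finishes the proof.
\end{proof}

\section{Vertex absorber}\label{sec:vertex}

Let $s=\theta n/3$. We now find $s$ further $\tau$-paths such that any vertex $x$ can replace the middle vertex of many of them, each time releasing a neighbor of any given vertex $u$. These play the role of the reservoir sets of~\cite{BMPP,BHKMPP}.

\begin{lemma}[Vertex Absorber]\label{lem:vertex}
W.h.p.\ $D$ contains $\tau$-paths $a_jw_jb_j$ for $m<j\le m+s$, vertex-disjoint from each other and from the frame, with the following properties.
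\begin{enumerate}[label=\textup{(V\arabic*)},itemsep=0pt]
\item\label{V:rainbow} Their $2s$ edges have distinct colors, none of which is spare.
\item\label{V:switch} For all $x,u\in V$ and $\star\in\arcset$, there is a set $J(x,u,\star)$ of $\gamma n$ indices such that the $3\gamma n$ edges
\begin{equation}\label{eq:three}
 (a_jx)^{\tau_1},\qquad(xb_j)^{\tau_2},\qquad(uw_j)^\star
\end{equation}
with $j\in J(x,u,\star)$ lie in $D$ and have distinct spare colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the sequences of $s$ disjoint $\tau$-paths in $R$ that avoid the frame and satisfy \ref{V:rainbow}. If \ref{R:exp} holds, then such a sequence exists, by $s$ applications of Lemma~\ref{lem:chain} with $t=3$ and single vertices as pieces. Choose one uniformly at random. If there is none, choose a uniformly random sequence of $3s$ distinct vertices outside the frame instead. The distribution of the colored digraph $R$ is invariant under permutations of $V$. So the vertices $a_j,w_j,b_j$ form a uniformly random sequence of distinct vertices outside the frame, independent of the coloring of $D_0$.

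Fix $x,u,\star$, and reveal the triples $(a_j,w_j,b_j)$ in order, without revealing $R$. Since $3m+3s+2\le\alpha n/2$, with conditional probability at least $(\alpha/2)^3$ the next triple avoids $\{x,u\}$ and the three edges~\eqref{eq:three} lie in $D_0$. In that case, reveal the colors of these edges in $D_0$. Call $j$ \emph{good} if they are distinct spare colors that did not occur for an earlier good index. The three edges are distinct and have not been examined before, and each has at least $2m-3s\ge\theta n$ acceptable colors. So each index is good with conditional probability at least $(\alpha\theta/2)^3$.

By the Chernoff bound and a union bound, w.h.p.\ every choice of $x,u,\star$ has at least $(\alpha\theta/2)^3s/2=7\gamma n/6$ good indices. By \ref{R:deg}, at most $2\log n$ of them have one of the edges~\eqref{eq:three} in $R$. For the others, the colors in $D$ are those in $D_0$, which gives \ref{V:switch}.
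\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
W.h.p.\ \ref{R:exp} holds, and the conclusions of Lemmas~\ref{lem:color} and~\ref{lem:vertex} hold for all four choices of $\tau$. We show that any such $D$ contains a rainbow copy of every oriented cycle $Q$ of length $k$ with $3\le k\le n$. Length $2$ is treated at the end.

Let $F$ be the disjoint union of $Q$ and an arbitrary oriented path on $n-k$ vertices. Then $F$ has at most $n$ edges and exactly $n$ vertices, which we call \emph{positions}. Fix a direction of travel along each component. There are at least $(n-8)/5$ disjoint runs of five consecutive positions. Since $m+s\le(\alpha/30+\theta/3)n\le(n-8)/20$ for every $\tau$, we can choose $\tau$ and $m+s$ of these runs whose middle three positions form $\tau$-paths. Call these $\tau$-paths \emph{slots}, and call all positions outside the slots \emph{plain}. Because the runs are disjoint,
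\begin{equation}\label{eq:plain}
 \text{each edge of $Q$ outside the slots has a plain end that has a plain neighbor.}
\end{equation}
We use the frame and the paths $a_jw_jb_j$ belonging to this $\tau$.

\medskip\noindent\emph{Step 1: placing the vertices.}
Contract each slot of $F$. This leaves $N=n-2m-2s$ \emph{nodes} of two kinds, slots and plain positions. We assign pieces to nodes bijectively: the $m+s$ pairs $(a_i,b_i)$ go to the slots, and the $n-3m-3s$ vertices outside both absorbers go to the plain positions. There are also exactly $N$ colors that are neither spare nor used in \ref{V:rainbow}; call them \emph{ordinary}.

Set aside $2\eta n$ nodes of each kind, and at most $\eta n+1$ further nodes, so that the remaining nodes induce paths with at most $1/\eta$ nodes each. Assign pieces to these paths one path at a time by Lemma~\ref{lem:chain}, using links with the directions required by $F$ and with new ordinary colors. This is possible for a path with $t\le1/\eta$ nodes, because at least $2\eta n\ge2t\ep n$ pieces of each kind are unused. Moreover, we have used no more ordinary colors than nodes, so at least $4\eta n\ge t\ep n$ of these colors remain. Afterwards, assign the leftover pieces arbitrarily to the nodes of their kind that were set aside.

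In the slot assigned $(a_i,b_i)$, put $a_i$ first and $b_i$ last. Put $w_i$ in the middle if $i>m$, and leave the middle empty for now if $i\le m$. We maintain a set of \emph{settled} edges of $F$ with the following property:
\begin{equation}\label{eq:inv}
 \text{the current placement maps the settled edges to edges of $D$ with distinct colors.}
\end{equation}
Initially, the settled edges are those given by the links and by the paths $a_jw_jb_j$, so none has a spare color. Every unsettled edge outside the slots meets a node that was set aside. Hence there are at most $2(5\eta n+1)\le11\eta n$ such edges.

\medskip\noindent\emph{Step 2: repairing the missing edges.}
We settle the remaining edges of $Q$ outside the slots one at a time. Each repair will \emph{spend} two indices $j>m$ and seven spare colors, so at most $99\eta n$ indices and colors are spent in total. A vertex $w_j$ stays in its slot until $j$ is spent, and every spare color on a settled edge is spent.

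By~\eqref{eq:plain}, the edge to be repaired is one of the three edges meeting some two adjacent plain positions. Let $x$ and $x'$ be the vertices now in these positions, and let $u$ and $u'$ be the vertices next to them, so that the order along $Q$ is $u,x,x',u'$. (The positions of $u$ and $u'$ are not middles of slots, so they are occupied. If $k=3$, then $u=u'$.) Let $(ux)^\star$ and $(u'x')^{\star'}$ be the edges that $Q$ requires.

Choose $J\subseteq J(x,u,\star)$ and then $J'\subseteq J(x',u',\star')\setminus J$, each consisting of $\ep n$ unspent indices, so that the $6\ep n$ colors given for them by \ref{V:switch} are distinct and unspent. This is possible because each forbidden index or color rules out at most one member of a set in \ref{V:switch}, and $99\eta n+5\ep n\le\gamma n$. At least $2m-77\eta n-6\ep n\ge\ep n$ other spare colors are unspent. By \ref{R:exp}, one of them appears on an edge between $w_j$ and $w_{j'}$ for some $j\in J$ and $j'\in J'$, with the direction that $Q$ requires between $x$ and $x'$.

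Exchange $x$ with $w_j$, and $x'$ with $w_{j'}$. The seven edges of $F$ meeting the four affected positions are now mapped to the edges of
\[
 u\,w_j\,w_{j'}\,u',\qquad a_j\,x\,b_j,\qquad a_{j'}\,x'\,b_{j'},
\]
which lie in $D$ and have distinct unspent spare colors. Declare these seven edges settled, and spend $j$, $j'$, and the seven colors. No other edge of $F$ is affected, so~\eqref{eq:inv} still holds.

\medskip\noindent\emph{Step 3: absorbing the colors.}
Every edge of $Q$ is now settled or lies in one of the $m$ slots with an empty middle. The $2m$ edges of these slots are unsettled, so the settled edges use at most $n-2m$ colors. At most $77\eta n$ of those colors are spare. We can therefore extend the set of unused spare colors to a set $\cC$ of $2m$ unused colors, and then $|\cC\setminus[2m]|\le77\eta n$. By Lemma~\ref{lem:color}, some filling $f$ has exactly the colors $\cC$. Put $f(i)$ between $a_i$ and $b_i$ for each $i\in[m]$. The placement is now a bijection from the positions to $V$, and it maps $Q$ to a rainbow copy in $D$.

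\medskip
It remains to find a rainbow cycle of length $2$, that is, two opposite edges with different colors. At least $\alpha n^2/2$ pairs of vertices carry an edge of $D_0$; fix one such edge on each. Independently for each pair, with probability $(C/n)(1-1/n)$ the opposite edge lies in $R$ and the two edges have different colors in $D$. So some pair works with probability $1-e^{-\Omega(n)}$. (If an edge common to $D_0$ and $R$ is regarded as two parallel edges, the same computation also gives a rainbow pair of parallel edges.)
\end{proof}

\paragraph{Remark.}
The proof applies equally when $Q$ is a disjoint union of at most $\eta n/2$ oriented cycles, each of length at least $3$, with at most $n$ vertices in total. Each cycle leaves at most four positions outside the runs and requires one more node to be set aside, so there are still $m+s$ slots and at most $11\eta n$ edges to repair. Thus w.h.p.\ $D$ contains rainbow copies of all these digraphs as well.

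\end{document}
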